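\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}

\begin{document}

\title{Finite presentation of Jordan algebras and the commutator ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an associative algebra over a field of characteristic different from $2$. We prove that the Jordan algebra $A^{(+)}$ is finitely presented if and only if $A$ is finitely presented and the commutator ideal of $A$ is finitely generated both as a left ideal and as a right ideal. This answers the question of Shestakov and Zelmanov on the finite presentability of $A^{(+)}$. In particular, $A^{(+)}$ is finitely presented whenever $A$ is finitely presented and either simple or Noetherian. The Jordan algebra of a group algebra is finitely presented exactly when the group is finitely presented and its commutator subgroup is finitely generated. An example shows that a condition on one side only is not enough.
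\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $F$ with ${\rm char}(F)\ne2$. The space $A$ with the product
$$x\cdot y=\tfrac12(xy+yx)$$
is a Jordan algebra, denoted by $A^{(+)}$. A Jordan algebra is {\bf finitely presented} if it is the quotient of a free Jordan algebra of finite rank by a finitely generated ideal. Presentations are thus taken in the variety of all Jordan algebras, special or not.

Finite generation passes from $A$ to $A^{(+)}$, but finite presentation does not. I.\ Shestakov and E.\ Zelmanov \cite{SZ} asked when $A^{(+)}$ is finitely presented. They showed that $F\langle x,y\rangle^{(+)}$ is not, while $M_n(A)^{(+)}$ is finitely presented for $n\ge3$ and every finitely presented $A$. The case $n=2$, which they left open, was settled affirmatively by Z.\ Zhang \cite{Zh}. A parallel theorem for the universal central extensions of the Lie algebras $\mathfrak{sl}_n(A)$, $n\ge 3$, is due to Zelmanov and Zhang \cite{ZZ}. These positive results concern matrix algebras, and they do not apply to domains such as the Weyl algebras.

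We will answer the question for all associative algebras. Let $K(A)$ denote the {\bf commutator ideal} of $A$, generated by the elements $[x,y]=xy-yx$.

\begin{theorem}\label{main}
Let $A$ be an associative algebra over a field $F$ with ${\rm char}(F)\ne2$. The Jordan algebra $A^{(+)}$ is finitely presented if and only if the following two conditions hold:
\begin{enumerate}
\item[{\rm (a)}] $A$ is finitely presented.
\item[{\rm (b)}] $K(A)$ is finitely generated as a left ideal and as a right ideal.
\end{enumerate}
\end{theorem}

The three results on Jordan algebras quoted above are special cases. The paper \cite{SZ} also asks the corresponding question about the symmetric elements of an algebra with involution. We do not treat that question here.

In Section \ref{s2} we show that (a) alone makes $A^{(+)}$ finitely presented as a Jordan algebra \emph{with derivations}, the derivations being the commutators with the generators of $A$ (Proposition \ref{base}). It then remains to dispense with the derivations. In Section \ref{s3} we prove that, under (b), a square-zero extension of $A^{(+)}$ splits if one such derivation acts on the kernel as an invertible operator of positive order (Proposition \ref{split}). In Section \ref{s4} we use this to remove the derivations one at a time. Section \ref{s5} proves that (a) and (b) are necessary and gives applications.

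Two of our methods are adapted from other settings. Testing finite generation in a completion by Laurent series goes back to J.-C.\ Sikorav \cite{Si} and A.\ Ranicki \cite{Ra}. Obstructing finite presentation by a valuation goes back to the work of R.\ Bieri and R.\ Strebel \cite{BS} on metabelian groups, whose criterion has a Lie algebra analogue due to R.\ M.\ Bryant and J.\ R.\ J.\ Groves \cite{BG}. No result of these papers is needed in the proofs.

\section{Presentations with derivations}\label{s2}

An associative or Jordan algebra is finitely presented if and only if its unital hull is finitely presented as a unital algebra. Passing to the hull commutes with forming $A^{(+)}$ and does not change $K(A)$. We therefore assume from now on that all algebras and presentations are unital, and we write $K=K(A)$.

For elements $x,y$ of a Jordan algebra $J$, let $T_x$ be the multiplication by $x$ and let $D_{x,y}=4[T_x,T_y]$. We need three standard facts (see \cite[Chapter I]{Jac}). First,
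\begin{equation}\label{jordan}
[T_x,T_{y\cdot z}]+[T_y,T_{z\cdot x}]+[T_z,T_{x\cdot y}]=0.
\end{equation}
Second, $D_{x,y}$ is a derivation. Third, if $J$ is generated by a set $Y$, then its multiplication algebra is generated by the operators $T_z$ with $z\in Y\cup Y\cdot Y$.

In $A^{(+)}$ we have, with $(\ad x)(y)=[x,y]$,
\begin{equation}\label{ad}
D_{x,y}=\ad[x,y]\quad\mbox{and}\quad(\ad x)^2=4(T_{x^2}-T_x^2).
\end{equation}
The left and right multiplications by $x$ are $T_x+\frac12\ad x$ and $T_x-\frac12\ad x$.

Let $A$ be generated by $s_1,\dots,s_n$, and let $Y$ consist of all $s_i$ and all $[s_i,s_j]$. The next lemma is well known.

\begin{lemma}\label{gen}
The set $Y$ generates $A^{(+)}$.
\end{lemma}

\begin{proof}
Since $[s_i,[s_j,s_k]]=-D_{s_j,s_k}(s_i)$, the Jordan subalgebra generated by $Y$ is invariant under $\ad s_i$. It is therefore invariant under the left multiplication by $s_i$, and it contains $1$.
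\end{proof}

\begin{lemma}\label{tensor}
Let $G$ be the subalgebra of $A\otimes A$ generated by the elements $t_a=a\otimes1+1\otimes a$, $a\in A$. Then $A\otimes A$ is generated as a left $G$-module by finitely many elements $u_\nu\otimes v_\nu$.
\end{lemma}

\begin{proof}
Write $r_a=a\otimes1-1\otimes a$. We have
$$a\otimes b+b\otimes a=t_at_b-t_{ab},\qquad a\otimes b-b\otimes a=r_{ab}-t_ar_b,\qquad 2r_{a\cdot b}=t_ar_b+t_br_a.$$
By Lemma \ref{gen}, the elements $1\otimes1$ and $y\otimes1$, $y\in Y$, have the required property.
\end{proof}

Let $X$ be a set of symbols in bijection with $Y$, and let $x_i\in X$ correspond to $s_i$. For $0\le j\le n$, let $\cF_j$ be the free Jordan algebra on $X$ with $j$ derivations $\partial_1,\dots,\partial_j$. Thus $\cF_j$ is the free Jordan algebra on the symbols $wx$, where $x\in X$ and $w$ is a word in $\partial_1,\dots,\partial_j$. There is an epimorphism $\pi:\cF_j\to A^{(+)}$ that extends the bijection $X\to Y$ and satisfies $\pi\partial_i=(\ad s_i)\pi$. Consider the statement
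\begin{enumerate}
\item[$(P_j)$] The kernel of $\pi:\cF_j\to A^{(+)}$ is finitely generated as an ideal invariant under $\partial_1,\dots,\partial_j$.
\end{enumerate}
The statement $(P_0)$ says that $A^{(+)}$ is finitely presented. For $x\in X$ and $1\le i\le n$, we fix $f_{i,x}\in\cF_0$ such that $\pi(f_{i,x})=[s_i,\pi(x)]$.

\begin{proposition}\label{base}
If $A$ is finitely presented, then $(P_n)$ holds.
\end{proposition}

\begin{proof}
We impose on $\cF_n$, in several steps, finitely many relations that hold in $A^{(+)}$. At each step $J$ denotes the resulting algebra with derivations.

First impose $\partial_ix=f_{i,x}$ for all $i$ and $x\in X$. Then $X$ generates $J$ as a Jordan algebra. The operators $T_z+D$, where $z\in J$ and $D$ is a derivation, form a Lie algebra, and such an operator is zero if it vanishes on $X\cup\{1\}$. Hence any Lie relation among the operators $T_z$ and $\partial_i$ that holds on $A^{(+)}$ can be made to hold on $J$ by finitely many further relations.

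Put $L_i=T_{x_i}+\frac12\partial_i$, $R_i=T_{x_i}-\frac12\partial_i$ and $Z=X\cup X\cdot X$. By the above, we may arrange that
\begin{equation}\label{comm}
[L_i,R_j]=0\quad\mbox{and}\quad[[T_z,L_i],R_j]=0
\end{equation}
for all $i,j$ and all $z\in Z$. For $g\in F\langle\xi_1,\dots,\xi_n\rangle$, let $\theta(g)=g(L_1,\dots,L_n)1$. Since $L_i1=R_i1$, we have
$$L_i\theta(g)=\theta(\xi_ig)\quad\mbox{and}\quad R_i\theta(g)=\theta(g\xi_i).$$
In particular, $\ker\theta$ is a two-sided ideal. Impose $\theta(g)=0$ for the finitely many defining relators $g$ of $A$. Then $\theta$ induces a linear map $A\to J$ that is a right inverse of $\pi$. Its image $B$ is spanned by the words in the $L_i$ applied to $1$, and also by the words in the $R_i$ applied to $1$.

A given element $w\in J$ can be forced into $B$ by the single relation $w=\theta(\pi w)$. Do this for the elements $z$ and $[T_z,L_i]1$, where $z\in Z$. By \eqref{comm}, the operator $[T_z,L_i]$ now preserves $B$. From $T_z1\in B$ and $T_zL_i=L_iT_z+[T_z,L_i]$, it follows by induction that $T_z$ preserves $B$. So $B$ is an ideal of $J$ containing $1$. Hence $B=J$, and $\pi:J\to A^{(+)}$ is bijective.
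\end{proof}

\section{Splitting of filtered extensions}\label{s3}

In this section, $A$ is a finitely generated algebra and $s\in A$. We consider a Jordan algebra $E$ with an ideal $M$ such that $M\cdot M=0$ and $E/M=A^{(+)}$, together with a derivation $\partial$ of $E$ that preserves $M$ and induces $\ad s$. We assume that $M$ is the union of subspaces
$$\cdots\subseteq M_{-1}\subseteq M_0\subseteq M_1\subseteq\cdots$$
with the following properties:
\begin{enumerate}
\item $\bigcap_kM_k=0$, and $M$ is complete in the topology defined by the $M_k$.
\item $E\cdot M_k\subseteq M_k$, and $\partial$ maps $M_k$ bijectively onto $M_{k+1}$.
\end{enumerate}

\begin{proposition}\label{split}
If $K$ is finitely generated as a left ideal and as a right ideal, then $E\to A^{(+)}$ has a section $\sigma$ that is a homomorphism and satisfies $\partial\sigma=\sigma\ad s$.
\end{proposition}

The proof will occupy the whole section. The assumption on $K$ enters only in its last step.

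A subset of $M$, or a map with values in $M$, is {\bf bounded} if it lies in, or takes values in, some $M_k$. An operator on $M$ has {\bf order} at most $d$ if it maps each $M_k$ into $M_{k+d}$. Let $\cM$ be the algebra of operators on $M$ generated by all $T_x$. Its elements have order at most $0$, and $[\partial,\cM]\subseteq\cM$.

As $\partial$ is bijective on $M$, the element $s$ has a preimage in $E$ killed by $\partial$. We denote it again by $s$. The operators $T=T_s$, $T'=T_{s^2}$ and $\omega=\frac12\partial$ on $E$ commute. Put
$$L=T+\omega,\qquad R=T-\omega,\qquad\Theta=\omega^2+T^2-T',\qquad\varphi(\lambda)=(\lambda-T)^2+T^2-T'.$$
Thus $\varphi(L)=\varphi(R)=\Theta$. By completeness, $L$, $R$ and $\Theta$ are bijective on $M$, with inverses of order at most $-1$, $-1$ and $-2$. By \eqref{ad}, $\Theta$ maps $E$ into $M$. Hence $E=\ker\Theta\oplus M$.

We identify $\ker\Theta$ with $A$. This subspace is invariant under $T$, $T'$ and $\omega$, and it contains $1$, $s$ and $s^2$. For $x,y\in A$, the product of $x$ and $y$ in $E$ has the form $x\cdot y+m(x,y)$, where $x\cdot y$ is the product in $A^{(+)}$ and $m:A\times A\to M$ is symmetric and bilinear. We have $m(s,y)=m(s^2,y)=0$. Proposition \ref{split} will follow once we show that $m=0$.

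Let $C$ be the commutative algebra of operators on $M$ generated by $T$, $T'$, $\omega$ and the inverses of $\omega,L,R,\Theta$. It acts on multilinear maps $f(x_1,\dots,x_r)$ from $A$ to $M$ by composition. Let $p_i$ and $q_i$ act on such maps by replacing $x_i$ with $sx_i$ and $x_is$, respectively, and put
$$h_i=\tfrac12(p_i+q_i),\qquad d_i=\tfrac12(p_i-q_i).$$
All these operators generate a commutative algebra $\cS$. We say that $\alpha=\beta$ {\bf on} $f$ if $(\alpha-\beta)f=0$. Since $\partial$ is a derivation,
\begin{equation}\label{equiv}
\sum_id_i=\omega
\end{equation}
on $m$, and on all the trilinear maps considered below.

We say that $\gamma\in\cS$ is {\bf bounded on} $f$ if, for each choice of the arguments, the sequence $(\gamma^nf)(x_1,\dots,x_r)$ is bounded. For a fixed $\gamma$, the maps $f$ with this property form an $\cS$-module. Note that $\gamma$ is bounded on $f$ if $\varphi(\gamma)f=0$.

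\begin{lemma}\label{growth}
Let $\gamma$ be bounded on $f$. Then $f=0$ in each of the following cases:
\begin{enumerate}
\item[{\rm (a)}] $(c_0+c_1\gamma+\dots+c_d\gamma^d)f=0$, where $c_i\in C$, $c_0$ is invertible in $C$, and $c_0^{-1}c_i$ has order at most $-1$ for $i\ge1$.
\item[{\rm (b)}] $\gamma-R$ is also bounded on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $f=(-c_0^{-1}\sum_{i\ge1}c_i\gamma^i)^nf$ for every $n$, and the right-hand side tends to $0$ pointwise.

In case (b), fix the arguments and let $v_j$ be the value of $(-R^{-1}\gamma)^jf$. Then $v_j\to0$. The value of $R^{-n}(R-\gamma)^nf$ is $\sum_j\binom njv_j$, and this also tends to $0$. Given $k$, choose $l$ such that $v_j\in M_k$ for $j>l$. Then $\sum_{j\le l}\binom njv_j\in M_k$ for all large $n$. Taking finite differences in $n$, we find successively that $v_l,\dots,v_0\in M_k$. Hence $v_0=0$.
\end{proof}

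Below, $\{i,j,k\}=\{1,2,3\}$. Let $P_k(x_1,x_2,x_3)$ be the $M$-component of $T_{x_k}T_{x_i}x_j$. Write \eqref{jordan} for the elements $x_i,x_j,s$ and apply it to $x_k$. This gives
\begin{equation}\label{star}
(h_j-h_i)(P_i-P_j)+(T-h_k)P_k=0.
\end{equation}

\begin{lemma}\label{dec}
We have $m=m_R+m_L$, where $m_R$ and $m_L$ are symmetric maps in $\cS m$ such that
\begin{align*}
q_1=q_2=R,\quad p_1+p_2=2T,\quad\varphi(p_1)=\varphi(p_2)=0\quad&\mbox{on }m_R,\\
p_1=p_2=L,\quad q_1+q_2=2T,\quad\varphi(q_1)=\varphi(q_2)=0\quad&\mbox{on }m_L.
\end{align*}
\end{lemma}

\begin{proof}
Jordan multiplication of $x_i$ by $s^2$ is the operator $h_i^2+d_i^2$. Substituting $x_k=s$, and then $x_j=s$, in \eqref{star}, we find that on $m$
$$(h_1-h_2)^2=T'-T^2\quad\mbox{and}\quad h_2^2+d_2^2-T'=2h_1(h_2-T).$$
Hence $d_2^2=(h_1-T)^2$ and, by symmetry, $d_1^2=(h_2-T)^2$. Put $e=h_1-h_2$ and $w=h_1+h_2-2T$. Using \eqref{equiv}, we rewrite the difference and the sum of the last two relations as
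$$\omega(d_1-d_2)=-we\quad\mbox{and}\quad\omega^2+(d_1-d_2)^2=w^2+e^2.$$
It follows that $(\omega^2-e^2)(\omega^2-w^2)m=0$. As $\omega^2-e^2=\Theta$ on $m$, we obtain $w^2=\omega^2$ on $m$. Define
$$m_R=\tfrac12(1-\omega^{-1}w)m\quad\mbox{and}\quad m_L=\tfrac12(1+\omega^{-1}w)m.$$
On $m_R$ we have $w=-\omega$, and so $d_1-d_2=e$. This yields $q_1=q_2=R$, $p_1=T+e$ and $p_2=T-e$. Similarly, on $m_L$ we have $p_1=p_2=L$, $q_1=T+e$ and $q_2=T-e$. Finally, $\varphi(T\pm e)m=0$.
\end{proof}

Replacing $A$ by $A^{\rm op}$ and $\partial$ by $-\partial$ interchanges $p_i$ with $q_i$, $L$ with $R$, and $m_R$ with $m_L$. It is therefore enough to prove that $m_R=0$. Define trilinear maps
$$n_{ij}=m_R(x_ix_j,x_k),\qquad t_k=2T_{x_k}m_R(x_i,x_j),\qquad\tau_i=n_{ij}+n_{ik}-t_i,$$
and let $\Lambda_i=\frac12(\tau_j+\tau_k-\tau_i)$, so that $\tau_i=\Lambda_j+\Lambda_k$. A prime will denote the corresponding map for $m_L$ and the opposite product; for example, $n_{ij}'=m_L(x_jx_i,x_k)$.

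On $n_{ij}$ we have $q_i=p_j$, $q_j=q_k=R$ and $p_i+p_k=2T$, and consequently $T-h_k=h_i-h_j$. The last relation also holds on $n_{ij}'$. Now,
$$2P_k=(t_k+n_{ij}+n_{ji})+(t_k'+n_{ij}'+n_{ji}').$$
Insert this in \eqref{star}, and use the relation just found for $n_{ij}$, $n_{ji}$, $n_{ki}$ and $n_{kj}$. The unprimed terms add up to
$$(h_j-h_i)(\tau_j-\tau_i)-(T-h_k)\tau_k=-\kappa_i\Lambda_i-\kappa_j\Lambda_j,\quad\mbox{where }\kappa_i=h_i-h_j-h_k+T.$$
The same holds for the primed terms. Combining the three choices of $k$, we obtain
\begin{equation}\label{kappa}
\kappa_1(\Lambda_1+\Lambda_1')=0.
\end{equation}
By \eqref{equiv}, $\kappa_1=p_1-q_2-q_3+R$ on each of our trilinear maps.

\begin{lemma}\label{eigen}
We have $q_1=q_2=q_3=R$ on every $\tau_i$, and $p_1=p_2=p_3=L$ on every $\tau_i'$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $\tau_1$. Write $\eta_i=q_i-R$.

We first observe that every $F$-linear combination of $p_k,q_k,\eta_i,\eta_j$ is bounded on $t_k$. Indeed, these four operators preserve the space of maps of the form $Q(x_k)m_R(x_i,x_j)$ with $Q:A\to\cM$ linear, because $\eta_i$ and $\eta_j$ replace $Q(x_k)$ by $[Q(x_k),R]$. On $n_{12}$ and $n_{13}$ we have $\eta_2=\eta_3=\varphi(p_1)=0$. Therefore
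\begin{equation}\label{bdd}
p_1,\ \eta_2,\ \eta_3\ \mbox{ and }\ p_1-\eta_2-\eta_3\ \mbox{ are bounded on }\tau_1.
\end{equation}

Let $\Pi=\varphi(q_2)\varphi(q_3)(p_1-L)\eta_1\kappa_1$. The factor $\eta_1$ kills $n_{ij}$ for $i\ne1$. The factor $p_1-L$ kills $n_{ij}'$ for $i\ne1$, and $\varphi(q_2)\varphi(q_3)$ kills $n_{12}'$ and $n_{13}'$. Thus \eqref{kappa} gives
$$\Pi\tau_1+\Pi t_3=\Pi(t_1'-t_2'-t_3'-t_2).$$
The operator $q_2$ is bounded on the right-hand side, and $q_2-R$ is bounded on the left-hand side. By Lemma \ref{growth}(b), both sides are zero. Next, $q_3$ is bounded on $\Pi t_3$ and $q_3-R$ is bounded on $\Pi\tau_1$. Hence $\Pi\tau_1=0$.

We have $\varphi(q_i)=\Theta-2\omega\eta_i+\eta_i^2$, and $\kappa_1=(p_1-\eta_2-\eta_3)-R$ on $\tau_1$. By \eqref{bdd} and Lemma \ref{growth}(a), all factors of $\Pi$ other than $\eta_1$ can be cancelled. So $\eta_1\tau_1=0$.

Finally, $\eta_2\tau_1=-\eta_2t_1$. This map is killed by $q_1-R$, and $q_1$ is bounded on it, so it is zero. In the same way, $\eta_3\tau_1=0$.
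\end{proof}

Write $\Lambda(x;a,y)=\Lambda_1(x,a,y)$. This map is symmetric in $a$ and $y$, and the equation $\tau_1=\Lambda_2+\Lambda_3$ reads
\begin{equation}\label{basic}
m_R(ax,y)+m_R(x,ay)=2T_am_R(x,y)+\Lambda(x;a,y)+\Lambda(y;a,x).
\end{equation}
Let $I_0$ be the set of all $x\in A$ such that $\Lambda(x;A,A)=0$.

\begin{lemma}\label{lambda}
We have
\begin{equation}\label{eig}
\Lambda(sx;a,y)=\Lambda(xs;a,y)=\Lambda(x;as,y)=R\Lambda(x;a,y),
\end{equation}
and $p_2$ is bounded on $\Lambda$. Moreover, $[s,A]\subseteq I_0$, and if $\Lambda(x;[s,A],[s,A])=0$, then $x\in I_0$.
\end{lemma}

\begin{proof}
On the map $\kappa_1\Lambda_1=-\kappa_1\Lambda_1'$ we have $q_i=R$ and $p_i=L$ for all $i$. Then \eqref{equiv} says that $3\omega=\omega$ on it, so it is zero. As $\kappa_1=p_1-R$ on $\Lambda_1$, we obtain \eqref{eig}, and hence $[s,A]\subseteq I_0$. By \eqref{equiv} again, $p_2+p_3=2T$ on $\Lambda_1$.

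By symmetry, $p_i=R$ on $\Lambda_i$ for each $i$. Hence
$$(p_3-R)\Lambda_1=(p_3-R)\tau_2\quad\mbox{and}\quad(p_2-R)\Lambda_1=(p_2-R)\tau_3.$$
By \eqref{bdd}, $p_2$ is bounded on the first of these maps and $p_3$ on the second. Since $p_2=2T-p_3$ on the second map, $p_2$ is bounded on both, and so on their sum $2\omega\Lambda_1$.

Replacing $a$ by $[s,a]$ amounts to applying $p_2-R$. The last assertion therefore follows from Lemma \ref{growth}(a), applied to $a$ and then to $y$.
\end{proof}

Suppose that $I'$ is a left ideal contained in $I_0$. Regard $m_R$ as a linear map on $I'\otimes I'$. By \eqref{basic}, the action of $a\otimes1+1\otimes a$ on $I'\otimes I'$ corresponds under $m_R$ to the operator $2T_a$. Lemma \ref{tensor} therefore shows that
\begin{equation}\label{finite}
m_R(ax,by)=\sum_\nu Q_\nu(a,b)\,m_R(u_\nu x,v_\nu y)
\end{equation}
for all $a,b\in A$ and $x,y\in I'$, with suitable $Q_\nu(a,b)\in\cM$. We will also use the formula
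\begin{equation}\label{recover}
m_R(b,z)=\Theta^{-1}\bigl(L\,m_R([s,b],z)-m_R(s[s,b],z)\bigr),
\end{equation}
which holds for all $b,z\in A$ because $(L-p_1)(p_1-R)=\Theta-\varphi(p_1)$.

Let $I=A[s,A]$. This is a two-sided ideal, since $[s,a]b=[s,ab]-a[s,b]$.

\begin{lemma}\label{II}
$I\subseteq I_0$.
\end{lemma}

\begin{proof}
Fix $x,y\in[s,A]$ and put $\Gamma(a,b)=\Lambda(bx;a,y)+\Lambda(by;a,x)$. Add the instances of \eqref{basic} for the triples $(a,bx,y)$ and $(a,x,by)$, and subtract the instance for $(ab,x,y)$. Using \eqref{basic} once more, for $(b,x,y)$, we obtain
$$m_R(bx,ay)+m_R(ax,by)=(4T_aT_b-2T_{ab})m_R(x,y)+\Gamma(a,b).$$
The left-hand side is symmetric in $a$ and $b$. Hence the map $\Gamma(a,b)-\Gamma(b,a)$ is bounded.

Let $p_1,q_1$ refer to the variable $a$. By \eqref{eig}, $p_1-R$ kills $\Gamma(b,a)$. So $q_1$ is bounded on $(p_1-R)\Gamma(a,b)$, while $q_1-R$ kills this map. By Lemma \ref{growth}(a), $(p_1-R)\Gamma(a,b)=0$. Since $p_1$ is bounded on $\Gamma(a,b)$, it follows that $\Gamma=0$.

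Thus, for fixed $b$ and for $x,a,y\in[s,A]$, the expression $\Lambda(bx;a,y)$ is skew-symmetric in $x,y$ and symmetric in $a,y$. It must therefore be zero, and Lemma \ref{lambda} gives $bx\in I_0$.
\end{proof}

\begin{lemma}\label{KK}
$K\subseteq I_0$.
\end{lemma}

\begin{proof}
Let $b\in A$. For $a\in A$ and $z\in I$, equation \eqref{basic} and Lemma \ref{II} give
$$m_R(ab,z)-\Lambda(b;a,z)=2T_am_R(b,z)-m_R(b,az).$$
Apply \eqref{recover} and then \eqref{finite} to the right-hand side. We find finitely many $b_\mu\in I$ and $w_\mu\in A$, depending only on $b$, such that
\begin{equation}\label{approx}
m_R(ab,z)=\Lambda(b;a,z)+\sum_\mu Q_\mu(a)\,m_R(b_\mu,w_\mu z)\qquad(a\in A,\ z\in I),
\end{equation}
where the operators $Q_\mu(a)$ have order at most $0$. For fixed $b$ and $z$, the sum is bounded as a function of $a$. In view of \eqref{eig}, this implies
\begin{equation}\label{limit}
\Lambda(b;a,z)=\lim_{n\to\infty}R^{-n}m_R(as^nb,z)\qquad(a,b\in A,\ z\in I).
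\end{equation}

Now fix $b,x\in A$ and $y\in I$. Evaluating $m_R(abx,y)$ by \eqref{approx} in two ways, we see that
\begin{equation}\label{first}
\Lambda(x;ab,y)-\Lambda(bx;a,y)\ \mbox{ is a bounded function of }a\in A.
\end{equation}
We claim that also
\begin{equation}\label{second}
\Lambda(x;ab,y)-\Lambda(xb;a,y)\ \mbox{ is a bounded function of }a\in I.
\end{equation}

Let $a\in I$ and put $z_n=ys^nx\in I$. By \eqref{limit} and the symmetry of $\Lambda$ and $m_R$, the element $\Lambda(x;ab,y)$ is the limit of
$$R^{-n}m_R(ab,z_n)=R^{-n}\Lambda(b;z_n,a)+\sum_\mu\bigl(R^{-n}Q_\mu(a)R^n\bigr)R^{-n}m_R(w_\mu ys^nx,b_\mu).$$
By \eqref{first}, with the letters permuted, $\Lambda(b;ys^nx,a)-\Lambda(xb;ys^n,a)$ is bounded in $n$. So the first term on the right tends to $\Lambda(xb;a,y)$. In the sum, the operators $R^{-n}Q_\mu(a)R^n$ have order at most $0$. The elements to which they are applied do not depend on $a$, and they converge by \eqref{limit}. The sum is therefore bounded uniformly in $a$ and $n$, which proves \eqref{second}.

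By \eqref{first} and \eqref{second}, $\Lambda([b,x];a,y)$ is bounded for $a\in I$. Replacing $a$ by $as^n$ multiplies it by $R^n$, so it is zero. By Lemma \ref{lambda}, $[b,x]\in I_0$. The same argument, applied to \eqref{first}, shows that $x\in I_0$ implies $bx\in I_0$. Hence $K=A[A,A]\subseteq I_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Write $K=\sum_{i=1}^lAc_i$. By Lemma \ref{KK}, equation \eqref{finite} holds for $I'=K$. It shows that $m_R(K,K)$ is contained in the bounded set $\sum_{i,j,\nu}\cM\,m_R(u_\nu c_i,v_\nu c_j)$. On the other hand,
$$m_R(xs^n,y)=R^nm_R(x,y)$$
for all $n$. Hence $m_R(K,K)=0$. Applying \eqref{recover} in both arguments, we obtain $m_R=0$.

Since $K$ is also finitely generated as a right ideal, the same proof for $A^{\rm op}$ gives $m_L=0$. Thus $\ker\Theta$ is a $\partial$-invariant subalgebra complementary to $M$.
\end{proof}

\section{Removing the derivations}\label{s4}

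We return to the notation of Section \ref{s2}. Throughout this section, we assume that $K$ is finitely generated as a left ideal and as a right ideal, and that $(P_j)$ holds for some $j\ge1$. Our aim is to prove $(P_{j-1})$.

Write $s=s_j$ and $\cF=\cF_{j-1}$, and let $N$ be the kernel of $\pi:\cF\to A^{(+)}$. Define a derivation $\partial$ of $\cF$ recursively on the free generators by
$$\partial x=f_{j,x}\quad(x\in X),\qquad\partial(\partial_iz)=\partial_i(\partial z)+D_{x_j,x_i}(z)\quad(i<j).$$
Then $\partial\cF_0\subseteq\cF_0$, and by \eqref{ad} we have
\begin{equation}\label{ore}
[\partial,\partial_i]=D_{x_j,x_i}\quad\mbox{and}\quad\pi\partial=(\ad s)\pi.
\end{equation}
There is an epimorphism $\cF_j\to\cF$ that fixes $X$, is compatible with $\pi$, and takes the derivations $\partial_1,\dots,\partial_j$ to $\partial_1,\dots,\partial_{j-1},\partial$. By $(P_j)$, finitely many elements $\rho_1,\dots,\rho_r$ generate $N$ as an ideal invariant under the latter derivations.

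Let $N_l$ be the smallest ideal that is invariant under $\partial_1,\dots,\partial_{j-1}$ and contains all $\partial^h\rho_a$ with $h\le l$. By \eqref{ore},
$$\partial N_l\subseteq N_{l+1}\quad\mbox{and}\quad N=\bigcup_lN_l.$$
For ideals $I_1,I_2$ of $\cF$, we write $I_1*I_2$ for the ideal generated by $I_1\cdot I_2$.

\begin{lemma}\label{monic}
There exists $k\ge1$ such that $\partial^k\rho_a\in N_{k-1}+N*N$ for all $a$.
\end{lemma}

\begin{proof}
Let $\bar N=N/(N*N)$, and let $\cU$ be the algebra of operators on $\bar N$ generated by all $T_x$ and by $\partial_1,\dots,\partial_{j-1}$. By \eqref{ore}, commutation with $\partial$ is a derivation of $\cU$. So $\bar N$ is a module over the Ore extension $\cU[\partial]$, generated by the images of the $\rho_a$. Write $\bar N=\cU[\partial]^r/W$, where the standard basis vector $e_a$ corresponds to $\rho_a$.

Let $\Psi=\cU((\partial^{-1}))$ be the ring of formal pseudodifferential operators, and let $\Psi_l$ consist of the series $\sum_{h\le l}\partial^hu_h$ with $u_h\in\cU$. Put
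$$M=\Psi^r\Big/\bigcap_l(\Psi W+\Psi_l^r),$$
and let $M_l$ be the image of $\Psi_l^r$. Then $M$ is a Jordan bimodule over $A^{(+)}$, and there is a natural $\cU[\partial]$-linear map $w\mapsto\hat w$ from $\bar N$ to $M$.

Let $E$ be the quotient of the split null extension $\cF/(N*N)\oplus M$ by the ideal $\{(w,-\hat w)\,|\,w\in\bar N\}$. The derivations $\partial$ and $\partial_i$ act on $E$, they satisfy the first equation in \eqref{ore}, and they commute with the natural homomorphism $\iota:\cF\to E$. The extension $E\to A^{(+)}$ satisfies the assumptions of Section \ref{s3}. Let $\sigma$ be the section given by Proposition \ref{split}.

A derivation from a finitely generated Jordan algebra into $M$, where the algebra acts through $A^{(+)}$, is bounded. If such a derivation $\psi$ intertwines $\partial$ with a derivation $\partial'$ of its domain, then $\psi=\partial^{-h}\psi(\partial')^h$ for all $h$, and hence $\psi=0$. We use this remark twice.

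First, apply it to $\psi=\iota-\sigma\pi$ on $\cF_0$. It shows that $\iota(x)=\sigma\pi(x)$ for $x\in X$. Second, apply it to $\psi_i=\partial_i\sigma-\sigma\ad s_i$ on $A^{(+)}$, where $i<j$. This is possible because
$$\partial\psi_i-\psi_i\ad s=D_{\sigma(s),\sigma(s_i)}\sigma-\sigma D_{s,s_i}=0.$$
Thus $\sigma(A)$ contains $\iota(X)$ and is invariant under the $\partial_i$. Consequently, $\iota(\cF)\subseteq\sigma(A)$, and so $\iota(N)=0$.

In particular, $e_a\in\Psi W+\Psi_{-1}^r$ for every $a$. In such an expression, we may truncate the coefficients of the elements of $W$ to finite sums. Multiplying on the left by a large power $\partial^k$, we then obtain
$$\partial^ke_a\in W+\sum_{h<k}\partial^h\,\cU^r.$$
This is the assertion of the lemma.
\end{proof}

\begin{proposition}\label{descent}
The statement $(P_{j-1})$ holds.
\end{proposition}

\begin{proof}
By Lemma \ref{monic}, there is an $h$ such that $\partial^k\rho_a\in N_{k-1}+N_h*N_h$ for all $a$. Apply $\partial^l$. By the Leibniz rule,
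$$\partial^{k+l}\rho_a\in N_{k+l-1}+\sum_{l_1+l_2=l}N_{h+l_1}*N_{h+l_2}\subseteq N_{k+l-1}+N_{h+\lfloor l/2\rfloor}.$$
For large $l$, the right-hand side is $N_{k+l-1}$. This ideal is then invariant under $\partial$, so it equals $N$.
\end{proof}

Propositions \ref{base} and \ref{descent} show that conditions (a) and (b) of Theorem \ref{main} imply $(P_n)$, then $(P_{n-1})$, and finally $(P_0)$. This proves that the conditions are sufficient.

\section{Necessity of the conditions and applications}\label{s5}

\begin{lemma}\label{assoc}
If $A^{(+)}$ is finitely presented, then so is $A$.
\end{lemma}

\begin{proof}
Take a finite presentation of $A^{(+)}$, with generating set $Y'$. Let $B$ be the associative algebra with the same generators and relations, and let $u:A^{(+)}\to B^{(+)}$ be the natural homomorphism. Impose on $B$ the additional relations $u(y)u(y')=u(yy')$, where $y,y'\in Y'$.

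For $y\in Y'$, the maps $a\mapsto[u(y),u(a)]$ and $a\mapsto u([y,a])$ are derivations from $A^{(+)}$ to $B^{(+)}$. They agree on $Y'$, so they are equal. Hence $u(y)u(a)=u(ya)$ for all $a\in A$, and $u$ is an epimorphism of associative algebras. The natural homomorphism $B\to A$ is its inverse.
\end{proof}

\begin{lemma}\label{valuation}
Let $A$ be generated by $s_1,\dots,s_n$, and suppose that $K$ is not finitely generated as a left ideal. Then there exist
\begin{itemize}
\item a valuation ring $\cO\supseteq F$ and a nonzero element $t\in\cO$,
\item a homomorphism $a\mapsto\bar a$ from $A$ to $\cO[t^{-1}]$,
\item an $A\otimes\cO$-module $H$ that is torsion-free over $\cO$,
\item a linear map $\delta:A\to H[t^{-1}]$ satisfying $\delta(ab)=a\delta(b)+\bar b\,\delta(a)$,
\end{itemize}
and elements $s,x\in\{s_1,\dots,s_n\}$ such that $\bar s=t^{-1}$, $\delta(s)=0$ and $\delta(x)\in H\setminus tH$.
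\end{lemma}

\begin{proof}
Let $K_d$ be the left ideal generated by the elements $[s_i,s_j]w$, where $w$ is a word of length at most $d$ in the generators. Modulo $K_{d-1}$, such an element does not change when the letters of $w$ are permuted. There must be a commutator $c=[s_i,s_j]$ and a generator $s$ such that
\begin{equation}\label{escape}
cs^l\notin K_{l-1}\quad\mbox{for all }l.
\end{equation}
Otherwise, since a long word contains some letter many times, we would have $K_d=K_{d-1}$ for all large $d$, and $K$ would be finitely generated.

Consider sequences $(v_l)$ in $K$. Let $\cV_k$ consist of those with $v_l\in K_{l+k}$ for all large $l$, and let $\cV=\bigcup_k\cV_k/\bigcap_k\cV_k$. We write $\cV_k$ also for its image in $\cV$. A sequence contained in a single $K_d$ is zero in $\cV$. The algebra $A$ acts termwise on $\cV$ from both sides, and the right action factors through the commutative algebra $Q=A/K$. We denote the image of $a$ in $Q$ by $\bar a$. Both actions commute with the shift $t:(v_l)\mapsto(v_{l-1})$. Define
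$$\delta(a)=([a,s^l])_l\in\cV.$$
Then $\delta(ab)=a\delta(b)+\bar b\,\delta(a)$ and $\delta(s)=0$, and $\delta(c)\ne0$ by \eqref{escape}. From $[a,s^l]=[a,s^{l-1}]s+s^{l-1}[a,s]$ we see that $t\bar s\,\delta(a)=\delta(a)$. We may thus work in the submodule of $\cV$ on which $t\bar s=1$.

Let $S$ be the subalgebra of $Q[t]/(t\bar s-1)$ generated by $t$ and all $t\bar s_i$. Put
$$W=\sum_i(A\otimes S)\,\delta(s_i)\quad\mbox{and}\quad V=\bigcup_kt^{-k}W.$$
Then $V$ is an $A\otimes S[t^{-1}]$-module containing $\delta(A)$. The nonzero space $W$ lies in some $\cV_k$, and $t\cV_k\subseteq\cV_{k-1}$. Hence $W\ne V$.

For a submodule $V'$ of $V$, the equality $W+V'=V$ holds exactly when $W+V'$ contains the finitely many elements $t^{-1}\delta(s_i)$. By Zorn's lemma, we can pass to a quotient of $V$ in which $W\ne V$ but
\begin{equation}\label{critical}
W+V'=V\quad\mbox{for every nonzero submodule }V'.
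\end{equation}
If some $q\in S$ had nonzero kernel and nonzero image on $V$, then \eqref{critical} would give $qV=qW$, and then $V=W+qV=W$. Replacing $S$ by its image in ${\rm End}(V)$, we may therefore assume that $S$ is a domain and that $V$ is torsion-free over $S$. Let $\Omega$ be the field of fractions of $S$. We regard $V$ as a subspace of $V\otimes_S\Omega$.

Call a ring $\cO$ with $S\subseteq\cO\subseteq\Omega$ \emph{small} if there is no nonzero finite-dimensional $F$-subspace $U\subseteq\Omega$ such that
$$t^{-1}UW\subseteq\cO UW.$$
The ring $S$ is small. Indeed, given such a $U$ for $S$, we may clear denominators and assume that $U\subseteq S$. Then $UV=UW$ is a nonzero submodule contained in $W$, contrary to \eqref{critical}. As $W$ is finitely generated over $A\otimes S$, the union of a chain of small rings is small. Let $\cO$ be a maximal small ring.

Suppose that $\xi,\xi^{-1}\notin\cO$ for some nonzero $\xi\in\Omega$. Then there exist nonzero finite-dimensional subspaces $U_1,U_2$ and an integer $h$ such that
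$$t^{-1}U_1W\subseteq\sum_{i=0}^h\xi^i\cO U_1W\quad\mbox{and}\quad t^{-1}U_2W\subseteq\sum_{i=0}^h\xi^{-i}\cO U_2W.$$
The subspace $U=\sum_{|i|\le h}\xi^iU_1U_2$ now shows that $\cO$ is not small, a contradiction. So $\cO$ is a valuation ring.

Put $H=\cO W$. Taking $U=F$, we see that $t^{-1}W\not\subseteq H$. Hence $\delta(s_i)\notin tH$ for some $i$, and we set $x=s_i$.
\end{proof}

\begin{proposition}\label{nec}
If $A^{(+)}$ is finitely presented, then $K$ is finitely generated as a left ideal and as a right ideal.
\end{proposition}

\begin{proof}
The algebra $A$ is finitely generated, and $A^{\rm op}$ has the same Jordan algebra. It is therefore enough to derive a contradiction from the conclusion of Lemma \ref{valuation}.

Put $Z=H[t^{-1}]$, $M_0=H\otimes_\cO H$ and $M=M_0[t^{-1}]$. Torsion-free modules over a valuation ring are flat, so $M_0\subseteq M$. Consider the associative algebra
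$$\begin{pmatrix}A&Z&M\\0&\cO[t^{-1}]&Z\\0&0&A^{\rm op}\end{pmatrix}.$$
Here the product of the two copies of $Z$ is the tensor product, $A$ acts on the first copy, and $A^{\rm op}$ acts from the right on the second. For $a\in A$, let
$$\hat a=\begin{pmatrix}a&\delta(a)&0\\0&\bar a&\delta(a)\\0&0&a\end{pmatrix}.$$
The matrices $\hat a$ and the corner $M$ span a Jordan algebra $E$ with $E/M=A^{(+)}$. Each $t^{-k}M_0$ is an ideal of $E$.

Let $E_0$ be the subalgebra of $E$ generated by $\hat y$, $y\in Y$. It maps onto $A^{(+)}$ by Lemma \ref{gen}. Since $A^{(+)}$ is finitely presented, the kernel $E_0\cap M$ is a finitely generated ideal of $E_0$. Hence
\begin{equation}\label{lattice}
E_0\cap M\subseteq t^{-k}M_0\quad\mbox{for some }k.
\end{equation}

Put $a_l=(\ad s)^{2l}x$ and $c_l=[s,a_l]$. The matrix $\hat s$ is diagonal, and $(\ad\hat s)^2$ preserves $E_0$ by \eqref{ad}. As $a_0,c_0\in Y$, it follows that $\hat a_l,\hat c_l\in E_0$ for all $l$.

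Write $\hat c_l=\alpha+\beta$, where $\alpha$ is its first row and $\beta$ its last column. Then $[\hat s,\hat a_l]=\alpha-\beta$ and $\beta\alpha=0$. Therefore $E_0$ contains
$$D_{\hat s,\hat a_l}(\hat c_l)=[\alpha-\beta,\alpha+\beta]=2\,\delta(c_l)\otimes\delta(c_l)\in M.$$
We have $\delta(c_l)=(s-t^{-1})^{2l+1}\delta(x)=t^{-2l-1}v_l$, where $v_l\in H$ and $v_l\equiv-\delta(x)$ modulo $tH$. For $4l\ge k$, inclusion \eqref{lattice} thus gives $v_l\otimes v_l\in t^2M_0$.

This relation already holds in $H_1\otimes_\cO H_1$ for some finitely generated, and hence free, submodule $H_1$ of $H$. The squares of the coordinates of $v_l$ in $H_1$ then lie in $t^2\cO$. So $v_l\in tH$, contrary to $\delta(x)\notin tH$.
\end{proof}

Lemma \ref{assoc} and Proposition \ref{nec} complete the proof of Theorem \ref{main}. We close with some consequences.

\begin{corollary}\label{cor1}
Let $A$ be a finitely presented algebra. If $A/K(A)$ is finite-dimensional, or if $A$ is left and right Noetherian, then $A^{(+)}$ is finitely presented.
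\end{corollary}

\begin{proof}
An ideal of finite codimension in a finitely generated algebra is finitely generated on each side. So condition (b) of Theorem \ref{main} holds in both cases.
\end{proof}

The first case includes all finitely presented simple algebras, and all algebras $M_n(B)$ with $n\ge2$ and $B$ finitely presented. The second includes the Weyl algebras, the quantum affine spaces and the enveloping algebras of finite-dimensional Lie algebras.

\begin{corollary}\label{cor2}
Let $G$ be a group and let $\mathfrak g$ be a Lie algebra over $F$.
\begin{enumerate}
\item[{\rm (a)}] $(FG)^{(+)}$ is finitely presented if and only if $G$ is finitely presented and $[G,G]$ is a finitely generated group.
\item[{\rm (b)}] $U(\mathfrak g)^{(+)}$ is finitely presented if and only if $\mathfrak g$ is finitely presented and $[\mathfrak g,\mathfrak g]$ is a finitely generated Lie algebra.
\end{enumerate}
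\end{corollary}

\begin{proof}
The algebra $FG$ is finitely presented if and only if $G$ is. Its commutator ideal is generated, on either side, by the elements $g-1$ with $g\in[G,G]$. For a subgroup $G_0$, the one-sided ideal generated by $G_0-1$ contains $g-1$ only if $g\in G_0$. Thus (a) follows from Theorem \ref{main}. The proof of (b) is the same, using the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

If $\mathfrak g$ is free of rank $2$, then (b) recovers the theorem of \cite{SZ} that $F\langle x,y\rangle^{(+)}$ is not finitely presented.

\begin{example}
The algebra
$$A=\begin{pmatrix}F&F[x]\\0&F[x]\end{pmatrix}$$
is finitely presented and right Noetherian, and it satisfies a polynomial identity. Its commutator ideal is the upper right corner, which is principal as a right ideal but is not finitely generated as a left ideal. Hence $A^{(+)}$ is not finitely presented. Thus neither Theorem \ref{main} nor Corollary \ref{cor1} remains true with a one-sided hypothesis.
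\end{example}

\end{document}
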